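\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\bet}{\pmb{\eta}}
\newcommand{\sd}{\mathsf d}
\newcommand{\ud}{\,\mathrm d}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\title{Mean-field games with rough common noise:\\ nonlinear dynamics and arbitrary information}
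\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone mean-field games whose common noise is a random geometric rough path, of any regularity and any law, acting through nonlinear vector fields. The common information of the agents is an arbitrary filtration, so both the classical non-anticipative game and the pathwise game are included. We prove that there is a unique equilibrium and that it is locally Lipschitz in the common noise. When the noise converges, the equilibria of all such games converge exactly when the filtrations converge weakly. For Brownian common noise, we show that the classical equilibrium is a causal, locally Lipschitz function of the Brownian rough path. We also prove an invariance principle and a Wong--Zakai theorem with any rate below $1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

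Mean-field games (MFG), introduced in \cite{LL07,HMC06}, describe equilibria of large populations of weakly interacting agents. If all agents are exposed to a common noise, the equilibrium is a random flow of measures. For Brownian common noise there is an extensive theory \cite{CD18}. Carmona, Delarue and Lacker \cite{CDL16} proved that weak equilibria exist, and that under the Lasry--Lions monotonicity condition they are unique and adapted to the common noise. The master equation was solved globally in time for additive common noise in \cite{CDLL19}, and in short time for state-dependent common noise in \cite{CCP23}. Its Lipschitz solutions are studied in \cite{BLL23}.

Carmona and Delarue \cite{CD14} proposed treating the common noise as a rough path. Two recent papers take this up. Friz, Gasteratos, Horst and Theodorakopoulos \cite{FGHT26} solve a linear-quadratic game driven by a deterministic rough path $\bet$. They show that the equilibrium law is locally Lipschitz in $\bet$, and call $\bet\mapsto\mu^{\bet}$ the \emph{It\^o--Lions--Lyons map}. Bayraktar, He, Yu and Yuan \cite{BHYY26} prove existence of pathwise equilibria for nonlinear coefficients by compactness, and give a pathwise characterization of the weak equilibria of \cite{CDL16}.

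Two questions remain. The first is whether a Lipschitz It\^o--Lions--Lyons map exists for nonlinear dynamics. The method of \cite{FGHT26} needs a Hamiltonian that is convex in the state, and a non-affine rough coefficient destroys this convexity. The second is whether the \emph{classical} game is robust in its common noise. Agents in a pathwise game know the whole of $\bet$ at time zero. Evaluating $\mu^{\bet}$ at a Brownian rough path therefore gives an anticipating equilibrium, which in general differs from the classical one. We answer both questions affirmatively for monotone costs.

\subsection{Problem formulation}

Let $(\Omega,\PP)$ be the product of two probability spaces $(\Omega^i,\cI_T,\PP^i)$ and $(\Omega^c,\cG,\PP^c)$. The first carries a $\sigma$-field $\cI_0$, an $\cI_0$-measurable initial state $\xi\in\R^d$, and a $q$-dimensional Brownian motion $W$ independent of $\cI_0$. We put $\cI_t=\cI_0\vee\sigma(W_s:s\le t)$. All $\sigma$-fields are completed.

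Fix $p\ge1$. An \emph{environment} is a pair $(\bet,\GG)$, where $\GG=(\cG_t)_{t\le T}$ is a filtration on $\Omega^c$ and $\bet$ is a $\GG$-adapted geometric $p$-rough path over $\R^e$. The classical game has $\bet=\mathbf B$, the Stratonovich lift of a Brownian motion, with its natural filtration. In the pathwise game, $\bet$ is $\cG_0$-measurable. Fractional Brownian motion observed in real time, and a noise that is forecast a short time ahead, are further examples.

We use the weak formulation, as in \cite{CL15}. Let $X$ solve
\begin{equation}\label{eq:state}
\ud X_t=b(t,X_t)\ud t+\sigma(X_t)\ud W_t+f(X_t)\ud\bet_t,\qquad X_0=\xi.
\end{equation}
The set $\cA(\GG)$ of admissible controls consists of the processes with values in $A\subset\R^q$ that are progressively measurable for $\cF_t:=\cG_t\vee\cI_t$. A control $\alpha$ defines
\[
Z^\alpha_t=\exp\Big(\int_0^t\alpha_s\cdot\ud W_s-\frac12\int_0^t|\alpha_s|^2\ud s\Big),\qquad
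\PP^\alpha=Z^\alpha_T\,\PP,\qquad \mu^\alpha=\PP^\alpha(X\in\cdot\,|\,\cG).
\]
Under $\PP^\alpha$ the law of $(\xi,\bet)$ is unchanged, $W^\alpha=W-\int\alpha\ud t$ is a Brownian motion independent of $\cG\vee\cI_0$, and
\[
\ud X_t=\big(b(t,X_t)+\sigma(X_t)\alpha_t\big)\ud t+\sigma(X_t)\ud W^\alpha_t+f(X_t)\ud\bet_t .
\]
The random measure $\mu^\alpha$ lives on $\mathcal X=C([0,T];\R^d)$, and its restriction to $[0,t]$ is $\cG_t$-measurable. The cost of a control $\theta$ against a $\cG$-measurable random measure $\mu$ is
\[
J(\theta;\mu)=\E^\theta\Big[\int_0^TL(t,X_t,\theta_t)\ud t+\Phi(X,\mu)\Big].
\]

\begin{defn}[Equilibrium]
An equilibrium in the environment $(\bet,\GG)$ is a pair $(\alpha,\mu)$ such that $\mu=\mu^\alpha$ and $\alpha$ minimizes $J(\cdot\,;\mu)$ over $\cA(\GG)$. Its value is $V=J(\alpha;\mu)$.
\end{defn}

\subsection{Setting, main results and ideas of proof}

On $\R^d$ and on $\mathcal X$, let $\cW_k$ be the $k$-Wasserstein distance for the usual metric truncated at $1$, and put $\cW=\cW_1$. The following assumptions hold throughout.
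\begin{enumerate}[label=(S\arabic*)]
\item $b$ and $\sigma$ are bounded, Borel, and Lipschitz in $x$ uniformly in $t$, and $f\in C_b^\infty$.
\item $A$ is nonempty, compact and convex. The function $L$ is bounded, Borel, and Lipschitz in $(x,a)$ uniformly in $t$. For some $\lambda,C>0$, the map $a\mapsto L(t,x,a)-\frac\lambda2|a|^2$ is convex and
\[
|L(t,x,a)-L(t,x',a)-L(t,x,a')+L(t,x',a')|\le C|x-x'|\,|a-a'|.
\]
\item $\Phi:\mathcal X\times\mathcal P(\mathcal X)\to\R$ is bounded, Lipschitz for $\|\cdot\|_\infty$ and $\cW$, and monotone:
\[
\int\big(\Phi(x,\mu)-\Phi(x,\nu)\big)(\mu-\nu)(\mathrm dx)\ge0\qquad\text{for all }\mu,\nu.
\]
\end{enumerate}
The matrix $\sigma$ may be degenerate and the columns of $f$ need not commute. The cost may be path-dependent and need not be convex in the state. The horizon is arbitrary, and no moments of $\bet$ or $\xi$ are assumed. Our results are summarized below, with references to the precise statements.

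\begin{thm}\label{thm:main}
\begin{enumerate}[label=(\roman*)]
\item Every environment has exactly one equilibrium (Theorem \ref{thm:wp}).
\item The It\^o--Lions--Lyons map is locally Lipschitz in the rough path metric. For random environments, the equilibrium is Lipschitz in an adapted Wasserstein distance, under an exponential moment bound that holds for fractional Brownian motion with Hurst index above $1/4$ (Theorem \ref{thm:stab}, Corollary \ref{cor:lip}).
\item Let $\bet^n\to\bet$ in probability. If $\GG^n\to\GG$ weakly, the equilibria converge. If $\cG_T$ is generated by the path $\eta$, this condition is also necessary for convergence in all games (Theorem \ref{thm:info}).
\item For Brownian common noise and smooth Markovian data, the classical equilibrium is $\mathcal S(\mathbf B)$ for a causal, locally Lipschitz map $\mathcal S$ on rough path space. Foresight of length $h$ changes the equilibrium by $O(h^{1/2})$. Piecewise linear interpolation of the noise with mesh $h$ changes it by $O(h^{1/2-\varepsilon})$ (Theorems \ref{thm:robust} and \ref{thm:WZ}).
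\end{enumerate}
\end{thm}

\noindent{\bf Ideas of proof.}
In the weak formulation, the rough path affects the random variable $X$ but not the set of densities $Z^\alpha_T$. This set is convex, and the equilibrium condition is a monotone variational inequality on it, however nonlinear the dynamics are. This gives (i).

A change of $\bet$ perturbs the cost by a small random variable, which is then tested against the \emph{difference} of two densities. Hellinger's distance bounds this pairing by the square root of a relative entropy, while strong convexity of $L$ controls the entropy itself. Thus (ii) needs only an estimate for the uncontrolled equation \eqref{eq:state}.

To compare filtrations we use a Lagrange multiplier $\Lambda$ for the constraint that controls be adapted. A better informed agent gains only through the projection of $\Lambda$ on her filtration, which leads to (iii). For (iv), we apply the stability estimate to the initial condition and obtain a Lipschitz feedback. A Taylor expansion of the value then bounds the projections of $\Lambda$.

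\subsection{Contributions}

For Brownian noise, (i) is a version of the result of \cite{CDL16}. To our knowledge it is new for non-anticipative nonlinear games with general rough noise, including fractional noise, and (ii)--(iv) are new for Brownian noise with nonlinear, non-commuting vector fields. The closest stability result is the linear-quadratic, pathwise one of \cite{FGHT26}. Donsker-type limits for the idiosyncratic noise are proved in \cite{DNTW24}, and a different path-by-path approach to common noise appears in \cite{CP23}.

Several ingredients are classical. Convexity of the set of Girsanov densities goes back to Bene\v s \cite{Ben71}, and variational inequalities were applied to MFG systems in \cite{FG18}. We solve the individual problem by a backward SDE, as in \cite{EPQ97}. Multipliers for non-anticipativity come from \cite{RW76,DB92}; see \cite{DFG17} for rough control. The flow transformation is that of \cite{CDFO13}. Weak convergence of filtrations is studied in \cite{CMS01} and used for backward SDEs in \cite{BDM02}. For adapted Wasserstein distances see \cite{BBBE20}.

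Our assumptions do not contain the model of \cite{FGHT26}, which has unbounded controls and costs. Moreover, both \cite{FGHT26} and \cite{BHYY26} let the rough coefficient depend on the population law. Proposition \ref{prop:law} shows that uniqueness can fail in our setting if this is allowed.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains notation and two basic estimates. We solve the game in Section \ref{sec:solve} and study its dependence on noise and information in Section \ref{sec:stab}. Section \ref{sec:BM} treats Brownian common noise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

Constants implied by $\lesssim$ depend only on $T$, $p$, the dimensions and the bounds in our assumptions. They never depend on the environment. We write $\|\cdot\|_k$ for the norm of $L^k(\PP)$.

Let $\bar\cF_t=\cG\vee\cI_t$ be the filtration of a fully informed agent. The space $\HH^k$ consists of the $\R^q$-valued processes that are progressively measurable for this filtration and satisfy $\|h\|_{\HH^k}:=\|(\int_0^T|h_t|^2\ud t)^{1/2}\|_k<\infty$. Processes that agree $\mathrm dt\otimes\PP$-a.e.\ are identified. Martingale representation defines an operator $\cD:L^2\to\HH^2$ by
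\[
R=\E[R|\bar\cF_0]+\int_0^T(\cD R)_t\cdot\ud W_t .
\]
We have $\|\cD R\|_{\HH^2}\le\|R\|_2$, and $\|\cD R\|_{\HH^4}\lesssim\|R\|_4$ by the Burkholder--Davis--Gundy (BDG) inequality. For every $\sigma$-field $\mathcal K\subset\cG$,
\begin{equation}\label{eq:commute}
\big(\cD\,\E[R|\mathcal K\vee\cI_t]\big)_r=1_{r\le t}\,\E[(\cD R)_r|\mathcal K\vee\cI_r],
\end{equation}
as one checks on products $R^i(\omega^i)R^c(\omega^c)$. For a filtration $\GG$ on $\Omega^c$, define an orthogonal projection in $\HH^2$ by
\[
(\Pi^{\GG}h)_t=\E[h_t|\cG_t\vee\cI_t]\qquad\text{for a.e. }t.
\]
It acts by conditioning on $\cG_t$ in the variable $\omega^c$, with $\omega^i$ frozen.

\subsection{Rough path theory}

We refer to \cite{FV10}. Let $\mathscr C^p$ be the Polish space of geometric $p$-rough paths started at $0$, with the inhomogeneous $p$-variation metric $\rho_p$. The first level of $\bet$ is denoted by $\eta$. Let $N(\bet)$ be the least number of intervals in a partition of $[0,T]$ on each of which the homogeneous $p$-variation norm of $\bet$ is at most $1$. Then $N(\bet)\le1+\|\bet\|^p_{p\text{-var}}$, so $N$ is bounded on bounded sets.

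Let $\varphi_{u,r}$ be the flow of $\ud x=f(x)\ud\bet$. We use the following facts from \cite[Chapters 10 and 11]{FV10}; see also \cite{CDFO13}.
\begin{itemize}
\item[(F)] Suppose that $\bet$ and $\bet'$ have norm at most $1$ on $[u,v]$, and let $r\in[u,v]$. Then $\varphi_{u,r}-\mathrm{id}$ and $\varphi_{u,r}^{-1}-\mathrm{id}$ are bounded in $C^3_b$ by a constant $C=C(f,p)$. They differ in $C_b^2$ from the corresponding maps for $\bet'$ by at most $C\rho_p(\bet,\bet')$.
\end{itemize}
The last assertion is the local Lipschitz continuity of the It\^o--Lyons map, applied to the system solved by the flow and its derivatives.

Put $\psi_t=\varphi_{0,t}^{-1}$. We call $X$ a solution of \eqref{eq:state} if $Y_t=\psi_t(X_t)$ solves the It\^o equation
\begin{equation}\label{eq:Y}
\ud Y_t=\big(D\psi_t\,b(t,\cdot)+\tfrac12\sigma\sigma^\top\!:D^2\psi_t\big)(\varphi_{0,t}(Y_t))\ud t+(D\psi_t\,\sigma)(\varphi_{0,t}(Y_t))\ud W_t .
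\end{equation}
The coefficients are $\GG$-adapted, and they are bounded and Lipschitz for each $\omega^c$. So there is a unique solution, and it is $(\cF_t)$-adapted. For smooth $\eta$ it is the usual solution of \eqref{eq:state}. For $\bet=\mathbf B$ it is the solution with noise term $f(X)\circ\mathrm dB$, by the It\^o--Wentzell formula.

\begin{lemma}\label{lem:state}
Let $X,X'$ solve \eqref{eq:state} with deterministic rough paths $\bet,\bet'$, initial values $\xi,\xi'$ and drifts $b,b'$ satisfying (S1). There is a constant $c\lesssim1$ such that, for $t\le T$,
\begin{multline*}
\Big\|1\wedge\sup_{r\le t}|X_r-X'_r|\Big\|_4\\
\le e^{c(N(\bet)+N(\bet'))}\Big(\big\|1\wedge|\xi-\xi'|\big\|_4+\rho_p(\bet,\bet')+\int_0^t\|b(r,\cdot)-b'(r,\cdot)\|_\infty\ud r\Big).
\end{multline*}
\end{lemma}

\begin{proof}
First let $\xi,\xi'$ be constants. Cut $[0,t]$ into at most $N(\bet)+N(\bet')$ intervals on which both rough paths have norm at most $1$, and let $[u,v]$ be one of them. It\^o's formula for the fixed map $\varphi_{0,u}$ shows that $\varphi_{u,r}^{-1}(X_r)$ solves \eqref{eq:Y} with the flow started at $u$. By (F), the two transformed equations have bounded Lipschitz coefficients, with uniform constants. Their diffusion coefficients differ by $O(\rho_p)$ and their drifts by $O(\rho_p+\|b(r,\cdot)-b'(r,\cdot)\|_\infty)$. The BDG and Gr\"onwall inequalities give
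\[
\Big\|\sup_{[u,v]}|X-X'|\Big\|_4\lesssim\|X_u-X_u'\|_4+\rho_p(\bet,\bet')+\int_u^v\|b(r,\cdot)-b'(r,\cdot)\|_\infty\ud r .
\]
Iterate over the intervals. The left side of the claim is at most $1$, so $|\xi-\xi'|$ may be truncated at $1$. For random initial values, condition on $\cI_0$.
\end{proof}

For the state processes of two environments, with the same drift, put
\[
\Delta=1\wedge\|X-X'\|_\infty,\qquad\delta(X,X')=\big\|\E[\Delta^4|\cG]^{1/4}\big\|_2 .
\]
Applying Lemma \ref{lem:state} for each $\omega^c$ gives
\begin{equation}\label{eq:delta}
\delta(X,X')\le\Big\|1\wedge e^{c(N(\bet)+N(\bet'))}\big(\rho_p(\bet,\bet')+\|1\wedge|\xi-\xi'|\|_4\big)\Big\|_2 .
\end{equation}
In particular, $\delta(X^n,X)\to0$ if $\xi$ is fixed and $\bet^n\to\bet$ in probability.

\subsection{Girsanov densities}

Let $\bar\cA$ be the set of $A$-valued elements of $\HH^2$. The definitions of $Z^\theta$, $\PP^\theta$ and $J$ extend to $\theta\in\bar\cA$. Since $A$ is bounded, $\E[Z^\theta_T|\bar\cF_0]=1$ and $\E[(Z_T^\theta)^k|\cG]\le C_k$ for all $k\in\R$. The Cauchy--Schwarz inequality gives
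\begin{equation}\label{eq:weights}
\E^\theta[\Delta^2]\lesssim\delta(X,X')^2,\qquad\E^\theta\int_0^T|h_t|^2\ud t\lesssim\|h\|_{\HH^4}^2 .
\end{equation}
We compare controls through the quantity
\[
\sd(\alpha,\alpha')^2=(\E^\alpha+\E^{\alpha'})\int_0^T|\alpha_t-\alpha'_t|^2\ud t .
\]

\begin{lemma}\label{lem:hell}
Let $\alpha,\alpha'\in\bar\cA$, and write $Z=Z^\alpha_T$, $Z'=Z^{\alpha'}_T$ and $\sd=\sd(\alpha,\alpha')$. For every random variable $R$,
\begin{equation}\label{eq:hell}
\E\big[|Z-Z'|\,|R|\big]\le\sd\,\big((\E^\alpha+\E^{\alpha'})R^2\big)^{1/2},\qquad\big\|\E[|Z-Z'|\,|\,\cG]\big\|_2\le\sqrt2\,\sd .
\end{equation}
Moreover, $|J(\alpha;\mu)-J(\alpha';\mu)|\lesssim\sd$ for every $\mu$, and
\begin{equation}\label{eq:norms}
\|\alpha-\alpha'\|_{\HH^2}^2\lesssim\|\alpha-\alpha'\|_{\HH^1}\lesssim\Big(\E^\alpha\int_0^T|\alpha-\alpha'|^2\ud t\Big)^{1/2}\le\sd\lesssim\|\alpha-\alpha'\|_{\HH^2}^{1/2}.
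\end{equation}
\end{lemma}

\begin{proof}
Since $1-x\le-\log x$,
\[
\E(\sqrt Z-\sqrt{Z'})^2=2\,\E^\alpha\big[1-\sqrt{Z'/Z}\big]\le\E^\alpha\log(Z/Z')=\tfrac12\E^\alpha\int_0^T|\alpha-\alpha'|^2\ud t .
\]
Factor $Z-Z'$ and use Cauchy--Schwarz to obtain the first bound in \eqref{eq:hell}. The second follows by taking $R$ to be $\cG$-measurable. The bound on $J$ follows from the first bound, (S2) and (S3). Finally, \eqref{eq:norms} follows from Cauchy--Schwarz, the boundedness of $A$, and the moment bounds for $1/Z$, $Z$ and $Z'$.
\end{proof}

\section{Solving the rough MFG}\label{sec:solve}

Fix an environment and write $\Pi=\Pi^{\GG}$.

\subsection{The individual problem and its multiplier}

Let $H_t(z)=\min_{a\in A}\{L(t,X_t,a)+a\cdot z\}$. It is Lipschitz in $z$, and $H_t(0)$ is bounded. Given a bounded $\cF_T$-measurable $\Xi$, put $J_\Xi(\theta)=\E^\theta[\int_0^TL(t,X_t,\theta_t)\ud t+\Xi]$.

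\begin{prop}\label{prop:gap}
There is a unique $\zeta\in\HH^2$ such that
\begin{equation}\label{eq:bsde}
\zeta=\Pi\cD R,\qquad\text{where}\quad R=\Xi+\int_0^TH_t(\zeta_t)\ud t .
\end{equation}
Let $\alpha_t$ be the minimizer in $H_t(\zeta_t)$, and let $\Lambda=\cD R-\zeta$. Then $\Lambda_t$ is $\cG_T\vee\cI_t$-measurable, $\Pi\Lambda=0$, and for every $\theta\in\bar\cA$,
\begin{equation}\label{eq:gap}
J_\Xi(\theta)-J_\Xi(\alpha)\ge\frac\lambda2\,\E^\theta\int_0^T|\theta_t-\alpha_t|^2\ud t+\E^\theta\int_0^T\theta_t\cdot\Lambda_t\ud t .
\end{equation}
The last term vanishes for $\theta\in\cA(\GG)$. Hence $\alpha$ is the unique minimizer of $J_\Xi$ on $\cA(\GG)$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1. (Contraction)}
Given $\zeta,\zeta'\in\HH^2$, put $h=H(\zeta)-H(\zeta')$, $y_t=\E[\int_t^Th\ud s|\bar\cF_t]$ and $z=\cD\int_0^Th\ud s$. Then $\ud y=-h\ud t+z\cdot\ud W$ and $y_T=0$. It\^o's formula for $e^{\kappa t}y_t^2$ gives
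\[
\E\int_0^Te^{\kappa t}|z|^2\ud t\le\E\int_0^Te^{\kappa t}(2yh-\kappa y^2)\ud t\le\frac1\kappa\,\E\int_0^Te^{\kappa t}h^2\ud t .
\]
The projection $\Pi$ does not increase this weighted norm. So for large $\kappa$, \eqref{eq:bsde} is the fixed point equation of a contraction. Clearly $\alpha\in\cA(\GG)$ and $\Pi\Lambda=0$. The measurability of $\Lambda_t$ follows from \eqref{eq:commute}, because $R$ is $\cF_T$-measurable.

\noindent\textbf{Step 2. (Verification)}
Since $Z^\theta_T=1+\int_0^TZ^\theta\theta\cdot\ud W$, the It\^o isometry gives $\E^\theta R=\E R+\E^\theta\int_0^T\theta\cdot(\zeta+\Lambda)\ud t$. Therefore
\[
J_\Xi(\theta)=\E R+\E^\theta\int_0^T\big(L(t,X_t,\theta_t)+\theta_t\cdot\zeta_t-H_t(\zeta_t)\big)\ud t+\E\int_0^TZ^\theta_t\theta_t\cdot\Lambda_t\ud t .
\]
By strong convexity, the first integrand is at least $\frac\lambda2|\theta_t-\alpha_t|^2$. It vanishes for $\theta=\alpha$. If $\theta\in\cA(\GG)$, then $Z^\theta\theta$ lies in the range of $\Pi$ and is orthogonal to $\Lambda$. Thus $J_\Xi(\alpha)=\E R$, and \eqref{eq:gap} follows.
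\end{proof}

\subsection{The fixed point step}

We use the Browder--Hartman--Stampacchia theorem \cite[Chapter III]{KS80}. Let $\mathcal Z$ be a nonempty, closed, bounded, convex subset of a Hilbert space, and let $\mathcal T$ be a continuous monotone map from $\mathcal Z$ to that space. Then some $u\in\mathcal Z$ satisfies $\langle\mathcal Tu,v-u\rangle\ge0$ for all $v\in\mathcal Z$.

\begin{thm}\label{thm:wp}
Every environment has exactly one equilibrium.
\end{thm}

\begin{proof}
\noindent\textbf{Step 1. (Existence)}
Write $J_0$ for $J_\Xi$ with $\Xi=0$, and let
\[
\mathcal Z=\big\{(Z^\alpha_T,r):\alpha\in\cA(\GG),\ J_0(\alpha)\le r\le T\|L\|_\infty\big\}\subset L^2\times\R .
\]
This set is nonempty and bounded. For $s\in[0,1]$, the process $(1-s)Z^\alpha+sZ^\theta$ is the density process of the admissible control
\[
\frac{(1-s)Z^\alpha\alpha+sZ^\theta\theta}{(1-s)Z^\alpha+sZ^\theta}.
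\]
Since $J_0(\alpha)=\E\int_0^TZ^\alpha_tL(t,X_t,\alpha_t)\ud t$ and $L$ is convex in $a$, this control costs at most $(1-s)J_0(\alpha)+sJ_0(\theta)$. So $\mathcal Z$ is convex.

Suppose that $Z^{\alpha^n}_T\to Z_T$ in $L^2$. Fatou's lemma gives $\E[1/Z_T]<\infty$, so the martingale $Z_t=\E[Z_T|\bar\cF_t]$ is positive. Also $Z^{\alpha^n}\alpha^n\to\cD Z_T$ in $\HH^2$. Hence $\alpha^n\to\alpha:=\cD Z_T/Z$ in $\mathrm dt\otimes\PP$-measure. It follows that $\alpha\in\cA(\GG)$, $Z=Z^\alpha$ and $J_0(\alpha^n)\to J_0(\alpha)$. So $\mathcal Z$ is closed.

Define $\mathcal T(Z_T^\alpha,r)=(\Phi(X,\mu^\alpha),1)$. This map is continuous, because $\cW(\mu^\alpha,\mu^\theta)\le\E[|Z^\alpha_T-Z^\theta_T|\,|\,\cG]$. Conditioning on $\cG$ and using (S3), we have for all $\alpha,\theta\in\bar\cA$
\begin{equation}\label{eq:mono}
\E\big[(Z^\alpha_T-Z^\theta_T)(\Phi(X,\mu^\alpha)-\Phi(X,\mu^\theta))\big]\ge0 .
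\end{equation}
So $\mathcal T$ is monotone. Let $(Z^\alpha_T,r)$ solve the variational inequality. Testing it with $(Z^\theta_T,J_0(\theta))$ and using $r\ge J_0(\alpha)$ gives $J(\theta;\mu^\alpha)\ge J(\alpha;\mu^\alpha)$.

\noindent\textbf{Step 2. (Uniqueness)}
Let $\alpha,\alpha'$ be equilibrium controls. Apply \eqref{eq:gap} to each, with the other as test control, and add. By \eqref{eq:mono}, $\frac\lambda2\sd(\alpha,\alpha')^2\le0$.
\end{proof}

\begin{rmk}
We call the process $\Lambda$ for $\Xi=\Phi(X,\mu)$ the \emph{multiplier} of the equilibrium. By \eqref{eq:gap}, $(\alpha,\mu)$ is also an equilibrium for fully informed agents with running cost $L(t,x,a)-a\cdot\Lambda_t$. In this sense every non-anticipative game is a penalized pathwise game.
\end{rmk}

\section{Stability of the rough MFG}\label{sec:stab}

\subsection{The main estimate}

Consider two environments $(\bet,\GG)$ and $(\bet',\GG')$ on $\Omega^c$, with initial values $\xi$ and $\xi'$. Primes refer to the second one. We measure the distance between their equilibria by
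\[
\mathcal E=\sd(\alpha,\alpha')+\|\cW(\mu,\mu')\|_2+|V-V'| .
\]

\begin{thm}\label{thm:stab}
Let $\KK,\KK'$ be filtrations on $\Omega^c$, each containing both $\GG$ and $\GG'$. Then
\[
\mathcal E\lesssim\delta(X,X')+\|\Pi^{\KK}\Lambda\|_{\HH^4}+\|\Pi^{\KK'}\Lambda'\|_{\HH^4}.
\]
\end{thm}

\begin{proof}
Write $\delta$ for the first term on the right and $\iota$ for the sum of the other two, which we may assume finite. Let $Z,Z',\sd$ be as in Lemma \ref{lem:hell}.

\noindent\textbf{Step 1. (Two individual problems)}
In this step, $(\alpha,\Lambda)$ and $(\alpha',\Lambda')$ are given by Proposition \ref{prop:gap} for arbitrary terminal costs $\Xi$ and $\Xi'$. We claim that
\begin{equation}\label{eq:two}
\frac\lambda2\,\sd^2\le\E[(Z'-Z)(\Xi-\Xi')]+C(\delta+\iota)\,\sd .
\end{equation}
Put $\ell_t(a)=L(t,X_t,a)-L(t,X'_t,a)$. Adding the two inequalities \eqref{eq:gap} gives
\begin{align*}
\frac\lambda2\,\sd^2\le{}&\E[(Z'-Z)(\Xi-\Xi')]+\E^{\alpha'}\!\int_0^T\ell_t(\alpha'_t)\ud t-\E^\alpha\!\int_0^T\ell_t(\alpha_t)\ud t\\
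&-\E^{\alpha'}\!\int_0^T\alpha'\cdot\Lambda\ud t-\E^\alpha\!\int_0^T\alpha\cdot\Lambda'\ud t .
\end{align*}
The two terms with $\ell$ equal
\[
\E^{\alpha'}\!\int_0^T\big(\ell_t(\alpha'_t)-\ell_t(\alpha_t)\big)\ud t+\E\Big[(Z'-Z)\int_0^T\ell_t(\alpha_t)\ud t\Big].
\]
By (S2), $|\ell_t(a)|\lesssim\Delta$ and $|\ell_t(a)-\ell_t(a')|\lesssim\Delta|a-a'|$. So this expression is $O(\delta\,\sd)$ by \eqref{eq:weights} and \eqref{eq:hell}.

Both $Z^\alpha\alpha$ and $Z^{\alpha'}\alpha'$ lie in the range of $\Pi^{\KK}$, and the first is orthogonal to $\Lambda$. Hence
\[
\E^{\alpha'}\!\int_0^T\alpha'\cdot\Lambda\ud t=\E^{\alpha'}\!\int_0^T(\alpha'-\alpha)\cdot\Pi^{\KK}\Lambda\ud t+\E\Big[(Z'-Z)\int_0^T\alpha\cdot\Pi^{\KK}\Lambda\ud t\Big].
\]
This is $O(\iota\,\sd)$, again by \eqref{eq:weights} and \eqref{eq:hell}. The term with $\Lambda'$ is symmetric, and \eqref{eq:two} follows.

\noindent\textbf{Step 2. (Equilibria)}
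Now let $\Xi=\Phi(X,\mu)$ and $\Xi'=\Phi(X',\mu')$. Introduce $\nu=\PP^{\alpha'}(X\in\cdot\,|\,\cG)$, which combines the first state process with the second control. By \eqref{eq:mono},
\[
\E[(Z'-Z)(\Xi-\Xi')]\le\E\big[(Z'-Z)(\Phi(X,\nu)-\Phi(X',\mu'))\big].
\]
We have $\cW(\nu,\mu')\le\E^{\alpha'}[\Delta|\cG]$, and all the measures $\PP^\theta$ agree on $\cG$. So $\|\cW(\nu,\mu')\|_2\lesssim\delta$, and the right side above is $O(\delta\,\sd)$ by (S3), \eqref{eq:weights} and \eqref{eq:hell}. Now \eqref{eq:two} gives $\sd\lesssim\delta+\iota$.

The second bound in \eqref{eq:hell} gives $\|\cW(\mu,\nu)\|_2\lesssim\sd$. With the Lipschitz bounds on $L$, $\Phi$ and $J$, we obtain
\begin{equation}\label{eq:Ed}
\mathcal E\lesssim\sd+\delta ,
\end{equation}
which completes the proof.
\end{proof}

\subsection{The It\^o--Lions--Lyons map}

Say that $\GG'$ \emph{does not anticipate} $\GG$ if, for every $t$, the $\sigma$-fields $\cG'_t$ and $\cG_T$ are conditionally independent given $\cG_t$. With $\omega^i$ frozen, $\Lambda_t$ is $\cG_T$-measurable. So in this case
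\begin{equation}\label{eq:noant}
\Pi^{\GG\vee\GG'}\Lambda=\Pi^{\GG}\Lambda=0 .
\end{equation}
A coupling of two environments, given on different probability spaces, is \emph{bicausal} if neither filtration anticipates the other. Their adapted Wasserstein distance $\mathcal{AW}_4$ is the infimum of $\|\rho_p(\bet,\bet')\|_4$ over bicausal couplings.

\begin{cor}\label{cor:lip}
If neither filtration anticipates the other, for instance if $\GG=\GG'$, then $\mathcal E\lesssim\delta(X,X')$. For a fixed initial value $\xi$ this has the following consequences.
\begin{enumerate}[label=(\alph*)]
\item Let $\mu^{\bet}$ be the equilibrium law for a deterministic rough path $\bet$. Then
\[
\cW(\mu^{\bet},\mu^{\bet'})\le\mathcal E\lesssim e^{c(N(\bet)+N(\bet'))}\rho_p(\bet,\bet').
\]
\item If $\bet$ is $\cG_0$-measurable, then $\mu(\omega^c)=\mu^{\bet(\omega^c)}$ almost surely.
\item Suppose that two environments both satisfy $\E e^{8cN}\le M$. Then the laws of their equilibria on $(\mathcal P(\mathcal X),\cW)$ are at $2$-Wasserstein distance $\lesssim M^{1/4}\mathcal{AW}_4$.
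\end{enumerate}
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thm:stab} with \eqref{eq:noant}, and (a) follows from \eqref{eq:delta}.

For (b), first let $\bet$ take countably many values. Pasting the equilibrium controls of the deterministic games gives a control in $\cA(\GG)$. It is an equilibrium control, since any competitor becomes a control of the deterministic game when $\omega^c$ is frozen. A general $\bet$ is a limit of countably valued $\cG_0$-measurable rough paths. Pass to the limit using the first claim and (a).

For (c), note that each equilibrium remains an equilibrium on the space of any coupling. Apply the first claim to a bicausal coupling, and use H\"older's inequality in \eqref{eq:delta}.
\end{proof}

For the canonical lift of fractional Brownian motion with Hurst index $\mathsf H\in(1/4,1/2]$ and $p>1/\mathsf H$, the variable $N$ has exponential moments of all orders \cite{CLL13}. So (c) applies to it.

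\subsection{Dependence on the information}

We say that $\GG^n\to\GG$ \emph{weakly} if
\[
\int_0^T\big\|\E[Y|\cG^n_t]-\E[Y|\cG_t]\big\|_2^2\ud t\to0\qquad\text{for every }Y\in L^2(\cG_T).
\]
This is a time-averaged form of the notion in \cite{CMS01}.

\begin{thm}\label{thm:info}
Let $(\bet^n,\GG^n)$ and $(\bet,\GG)$ be environments on $\Omega^c$ with $\bet^n\to\bet$ in probability. Let $\mathcal E_n$ be the distance between their equilibria, for the same initial value.
\begin{enumerate}[label=(\alph*)]
\item If $\GG^n\to\GG$ weakly, then $\mathcal E_n\to0$.
\item Suppose that $\cG_T=\sigma(\eta)$. If $\mathcal E_n\to0$ for all $d,q$ and all data satisfying (S1)--(S3), then $\GG^n\to\GG$ weakly.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Pi^n=\Pi^{\GG^n}$ and $\Pi=\Pi^{\GG}$.

\noindent\textbf{Step 1. (Sufficiency)}
We have $\Pi^nh\to\Pi h$ for every $h\in\HH^2$ adapted to $(\cG_T\vee\cI_t)$. Indeed, this holds for the total family $h_t=1_{t>s}Y^iY^c$, with $Y^i$ bounded and $\cI_s$-measurable and $Y^c\in L^2(\cG_T)$. Therefore
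\[
\theta^n:=\Pi^n\alpha\to\alpha,\qquad\Pi^n\Lambda\to0\qquad\text{in }\HH^2.
\]
Since $A$ is closed and convex, $\theta^n\in\cA(\GG^n)$.

Let $J^n$ be the cost in the $n$th game, and put $\nu^n=\PP^{\alpha^n}(X\in\cdot\,|\,\cG)$. Then
\[
\sup_{\theta\in\bar\cA}|J^n(\theta;\mu^n)-J(\theta;\nu^n)|\lesssim\delta(X^n,X)\to0 .
\]
Optimality of $\alpha^n$ and Lemma \ref{lem:hell} give
\[
J(\alpha^n;\nu^n)\le J(\theta^n;\nu^n)+o(1)=J(\alpha;\nu^n)+o(1).
\]
By \eqref{eq:mono}, $J(\alpha^n;\mu)-J(\alpha;\mu)\le J(\alpha^n;\nu^n)-J(\alpha;\nu^n)\le o(1)$. Hence \eqref{eq:gap} yields
\[
\frac\lambda2\,\E^{\alpha^n}\!\int_0^T|\alpha^n-\alpha|^2\ud t\le o(1)-\E\int_0^TZ^{\alpha^n}\alpha^n\cdot\Pi^n\Lambda\ud t\to0 .
\]
Conclude with \eqref{eq:norms} and \eqref{eq:Ed}.

\noindent\textbf{Step 2. (Necessity)}
Let $g$ be a Lipschitz function on $C([0,T];\R^e)$ with $|g|\le1$, and let $0<\varepsilon\sqrt T\le1/2$. Take $q=1$, $d=1+e$, and constant coefficients such that $X=(W,\eta)$. Choose
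\[
A=[-\varepsilon,\varepsilon],\qquad L=\tfrac12a^2,\qquad\Phi((w,y),\mu)=\varepsilon g(y)\sin w_T .
\]
Then $|H(z)|\le\varepsilon|z|$, so \eqref{eq:bsde} gives $\|\zeta^n\|_{\HH^2}\le\varepsilon+\varepsilon\sqrt T\|\zeta^n\|_{\HH^2}$. Thus $\|\zeta^n\|_{\HH^2}\le2\varepsilon$. Using \eqref{eq:bsde} again,
\[
\|\zeta^n-\varepsilon\gamma^n\|_{\HH^2}\le2\sqrt T\varepsilon^2,\qquad\gamma^n_t:=\E[g(\eta^n)|\cG^n_t]\,e^{-(T-t)/2}\cos W_t .
\]
The control $\alpha^n$ is the projection of $-\zeta^n$ on $A$, and $|\gamma^n|\le1$. So $\|\alpha^n+\varepsilon\gamma^n\|_{\HH^2}\le2\sqrt T\varepsilon^2$. The same holds for the limit environment.

Since $\alpha^n\to\alpha$ in $\HH^2$ for every such $\varepsilon$, we get $\gamma^n\to\gamma$ in $\HH^2$. Now $\E\cos^2W_t\ge1/2$ and $g(\eta^n)\to g(\eta)$ in $L^2$. This proves the required convergence for $Y=g(\eta)$, and these variables are total in $L^2(\cG_T)$.
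\end{proof}

\begin{cor}[Invariance principle]\label{cor:donsker}
Let $p>2$ and suppose that $\bet^n\to\mathbf B$ in law in $\mathscr C^p$.
\begin{enumerate}[label=(\alph*)]
\item Let $\GG^n$ be the natural filtration of $\bet^n$. Suppose that, for some $h_n\to0$ and all $t$, the increments of $\eta^n$ after time $t+h_n$ are independent of $\cG^n_t$. Then $(\bet^n,\mu^n)\to(\mathbf B,\mu)$ in law, where $\mu$ is the classical equilibrium.
\item If instead $\bet^n$ is $\cG^n_0$-measurable, the limit is $(\mathbf B,\mu^{\mathbf B})$, with the pathwise equilibrium.
\end{enumerate}
\end{cor}

\begin{proof}
Part (b) follows from Corollary \ref{cor:lip}(a),(b). In (a), uniqueness shows that the law of $(\bet^n,\mu^n)$ depends only on that of $\bet^n$. By Skorokhod's theorem we may assume almost sure convergence. Fix $t$ and consider
\[
Y=g_1\big((B_r)_{r\le t}\big)\,g_2\big((B_r-B_{t+\varepsilon})_{r\ge t+\varepsilon}\big),
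\]
with $\varepsilon>0$ and $g_1,g_2$ bounded and continuous. Such variables are total in $L^2(\cG_T)$. The same functional $Y^n$ of $\eta^n$ converges to $Y$ in $L^2$. When $h_n<\varepsilon$, conditioning $Y^n$ on $\cG^n_t$ replaces its second factor by its mean. So $\E[Y|\cG^n_t]\to\E[Y|\cG_t]$ in $L^2$, and Theorem \ref{thm:info} applies.
\end{proof}

Part (a) covers linearly interpolated random walks with bounded, centered, normalized i.i.d.\ steps \cite{BFH09}. The limits in (a) and (b) differ in general, as the games in Step 2 above show.

\subsection{Law-dependent rough coefficients}

Suppose that $f$ may depend on the marginal $\mu_t$, which the agent takes as given. Then monotone costs no longer ensure uniqueness, even for smooth deterministic noise.

\begin{prop}\label{prop:law}
Consider the scalar game
\[
X_t=W_t+\int_0^t\Big|\int e^{ix}\mu_r(\mathrm dx)\Big|^2\ud\eta_r,\qquad A=[-1,1],\qquad L=\tfrac12a^2,\qquad\Phi=\varepsilon\cos x_T ,
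\]
with $\varepsilon>0$ small. For every $n$ there is a smooth $\eta$ for which it has at least $n$ equilibria.
\end{prop}

\begin{proof}
Let $\alpha^s$ be optimal for $\Xi=\varepsilon\cos(W_T+s)$, and put $y^s_t=\E^{\alpha^s}e^{iW_t}$. The noise coefficient is invariant under translations of $\mu_r$. So equilibria correspond bijectively to solutions of
\[
s=\Theta(s):=\int_0^T|y^s_t|^2\ud\eta_t .
\]
The function $\Theta$ is $2\pi$-periodic, and it is continuous by \eqref{eq:two} and \eqref{eq:hell}. The same estimates give $\sd(\alpha^s,0)\lesssim\varepsilon$. By symmetry $y_T^0$ and $y_T^\pi$ are real, so they are positive for small $\varepsilon$.

If $\alpha^0=\alpha^\pi$, this control minimizes the sum $2J_0$ of the two costs and hence is $0$. Then $\zeta=0$, and \eqref{eq:bsde} gives $\cD\cos W_T=0$, which is false. So \eqref{eq:two} yields
\[
0<\tfrac12\sd(\alpha^0,\alpha^\pi)^2\le2\varepsilon(y^\pi_T-y^0_T).
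\]
Thus $|y^\pi_t|>|y^0_t|$ for $t$ near $T$, and $\eta$ can be chosen to make $\Theta(\pi)-\Theta(0)$ arbitrarily large. On the interval $(\Theta(0),\Theta(\pi))$, the function $\Theta(s)-s$ is negative at even multiples of $\pi$ and positive at odd ones. It therefore has as many zeros as we wish.
\end{proof}

\section{Brownian common noise}\label{sec:BM}

Let $\Omega^c$ be Wiener space, with coordinate process $B$ and natural filtration $\GG$. Let $p>2$ and $\bet=\mathbf B$. In this section we also assume:
\begin{enumerate}[label=(S4)]
\item $b$ does not depend on time, $b,\sigma\in C_b^\infty$, and
\[
\Phi(x,\mu)=\int_0^TF(t,x_t,\mu_t)\ud t+G(x_T,\mu_T).
\]
Here $F$ is Borel, and $F(t,\cdot,\cdot)$ and $G$ satisfy (S3) on $\R^d\times\mathcal P(\R^d)$. The $x$-gradients $\nabla L$, $\nabla F$, $\nabla G$ exist and are Lipschitz in $(x,a)$ and $(x,m)$ respectively. All bounds are uniform in $t$.
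\end{enumerate}
Now \eqref{eq:state} is a Stratonovich equation with smooth coefficients. Let $X^{s,x}$ be its solution from $(s,x)$, and $\partial X^{s,x}$ its derivative in $x$. We use the standard estimates \cite{Kun90}: in every $L^k(\PP;C[s,T])$, the derivative $\partial X^{s,x}$ is bounded, and both $X^{s,x}$ and $\partial X^{s,x}$ are Lipschitz in $x$. Their increments over a time $h$ are $O(h^{1/2})$ in every $L^k$. The same bounds then hold under every $\PP^\theta$.

\subsection{A Lipschitz feedback}

\begin{prop}\label{prop:feedback}
There is a function $U$ on $[0,T]\times\R^d\times\mathcal P(\R^d)$ with bounded $x$-gradient such that
\begin{equation}\label{eq:Ulip}
|\nabla U(t,x,m)-\nabla U(t',x',m')|\lesssim|t-t'|^{1/2}+|x-x'|+\cW_4(m,m').
\end{equation}
The equilibrium control is $\alpha_t=\hat a(t,X_t,\mu_t)$, where
\[
\hat a(t,x,m)=\operatorname*{argmin}_{a\in A}\big\{L(t,x,a)+a\cdot\sigma(x)^\top\nabla U(t,x,m)\big\}.
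\]
Moreover, with $\Lambda^t_r=\E[\Lambda_r|\cG_t\vee\cI_r]$,
\begin{equation}\label{eq:mult}
\|1_{(s,t]}\Lambda^t\|_{\HH^4}\lesssim t-s\qquad\text{for }0\le s<t\le T .
\end{equation}
\end{prop}

\begin{proof}
\noindent\textbf{Step 1. (Regularity in the state and the measure)}
A solution of \eqref{eq:bsde} for $\cI_0=\sigma(\xi)$ remains a solution when $\cI_0$ is enlarged. By uniqueness, the equilibrium measure therefore depends on $(\cI_0,\xi)$ only through the law of $\xi$. Let $\mu^{s,m}$ be the equilibrium measure of the game on $[s,T]$ with initial law $m$, driven by the increments of $(W,B)$ after time $s$. Apply Corollary \ref{cor:lip} to an optimal coupling of $m$ and $m'$. The standard estimates, conditioned on $\cI_0$, give $\delta\lesssim\cW_4(m,m')$, so
\begin{equation}\label{eq:init}
\|\cW(\mu^{s,m},\mu^{s,m'})\|_2\lesssim\cW_4(m,m').
\end{equation}

Let $C(\theta,x,m)$ be the cost of an agent who starts from $x$ at time $s$, uses the control $\theta$, and faces $\mu^{s,m}$. Denote its minimum by $U(s,x,m)$ and its minimizer by $\theta^{s,x,m}$. By \eqref{eq:two} with $\iota=0$, \eqref{eq:hell} and \eqref{eq:init},
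\[
\sd(\theta^{s,x,m},\theta^{s,x',m'})\lesssim|x-x'|+\cW_4(m,m').
\]
For fixed $\theta$, the measure $\PP^\theta$ does not depend on $x$. So $C$ has the bounded $x$-gradient
\[
\Gamma(\theta,x,m)=\E^\theta\Big[\int_s^T(\partial X^{s,x}_r)^\top(\nabla L+\nabla F)\ud r+(\partial X_T^{s,x})^\top\nabla G\Big],
\]
with the gradients evaluated along $(X^{s,x},\theta,\mu^{s,m})$. By (S4), \eqref{eq:hell} and \eqref{eq:init},
\[
|\Gamma(\theta,x,m)-\Gamma(\theta',x',m')|\lesssim\sd(\theta,\theta')+|x-x'|+\cW_4(m,m').
\]
Hence $\Gamma(\theta^{s,x,m},x,m)$ is Lipschitz in $(x,m)$. Using $\theta^{s,x,m}$ as a competitor at $x'$ gives
\[
U(s,x',m)-U(s,x,m)\le\Gamma(\theta^{s,x,m},x,m)\cdot(x'-x)+O(|x-x'|^2).
\]
Exchanging $x$ and $x'$ gives the matching lower bound. Thus $\nabla U(s,x,m)=\Gamma(\theta^{s,x,m},x,m)$, and \eqref{eq:Ulip} holds for $t=t'$.

\noindent\textbf{Step 2. (Time consistency)}
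Let $s\le t$ and $\mu=\mu^{s,m}$. Consider an agent who starts at time $s$, from a point or from a random variable, and uses her optimal control $\theta$ against $\mu$. We work on canonical space. The \emph{continuation} of a process means its restriction to $[t,T]$, with the past up to time $t$ frozen.

The agent cannot lower her cost by switching at time $t$, on an event of $\cF_t$, to a control adapted to the later increments of $(W,B)$. Let the new control range over a countable dense set, and recall that the cost is continuous in $\HH^2$ by Lemma \ref{lem:hell}. It follows that, almost surely, the continuation of $\theta$ is optimal for an agent who starts from $(t,X_t)$ and faces the continuation of $\mu$.

Apply this to the equilibrium control $\alpha$, and now freeze only the past of $B$. Take the private past, weighted by $Z^\alpha_t$, as the initial probability space of a game on $[t,T]$. On that space $X_t$ has law $\mu_t$. By Fubini's theorem, the continuation of $\alpha$ is optimal in this game against the continuation of $\mu$. It also generates the continuation of $\mu$ as its flow of conditional laws. By uniqueness, the continuation of $\mu$ is $\mu^{t,\mu_t}$. Consequently the continuation of $\theta$ is $\theta^{t,X_t,\mu_t}$.

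For the equilibrium on $[0,T]$ this gives
\begin{equation}\label{eq:dpp}
\E^\alpha\Big[\int_t^T(L+F)\ud r+G\,\Big|\,\cF_t\Big]=U(t,X_t,\mu_t).
\end{equation}
For $\theta=\theta^{s,x,m}$, the formula for $\Gamma$ and the chain rule for the flow give
\[
\nabla U(s,x,m)=\E^\theta\Big[\int_s^t(\partial X^{s,x}_r)^\top(\nabla L+\nabla F)\ud r+(\partial X_t^{s,x})^\top\nabla U(t,X^{s,x}_t,\mu_t)\Big].
\]
Along any equilibrium,
\begin{equation}\label{eq:mutime}
\E\,\cW_4(\mu_r,\mu_t)^4\le\E^\alpha|X_t-X_r|^4\lesssim|t-r|^2 .
\end{equation}
These two displays and Step 1 yield $|\nabla U(s,x,m)-\nabla U(t,x,m)|\lesssim(t-s)^{1/2}$. This proves \eqref{eq:Ulip}.

\noindent\textbf{Step 3. (Expansion of the value)}
Let $R,\zeta,\Lambda$ belong to the equilibrium on $[0,T]$, and put $M_t=\E[R|\cF_t]$. We have
\[
R=\E[R|\bar\cF_t]+\int_t^T(\zeta+\Lambda)\cdot\ud W .
\]
Condition on $\cF_t$ under $\PP^\alpha$. The first term gives $M_t$, because $Z^\alpha_t$ is $\cF_t$-measurable. The second gives $\E^\alpha[\int_t^T\alpha\cdot\zeta\ud r|\cF_t]$, because $\Pi^{\GG}\Lambda=0$. Since $H_r(\zeta_r)-\alpha_r\cdot\zeta_r=L(r,X_r,\alpha_r)$, \eqref{eq:dpp} shows that
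\[
M_t=\int_0^t\big(F(r,X_r,\mu_r)+H_r(\zeta_r)\big)\ud r+U(t,X_t,\mu_t).
\]

Let $h=t-s>0$. In every $L^k$,
\[
X_t-X_s=\sigma(X_s)(W_t-W_s)+f(X_s)(B_t-B_s)+O(h).
\]
Expand $U(t,\cdot,\mu_t)$ to first order at $X_s$. Both $\mu_t$ and $B$ are $\bar\cF_0$-measurable, so
\[
M_t=S+\tilde z\cdot(W_t-W_s)+\varrho,\qquad\tilde z=\sigma(X_s)^\top\nabla U(t,X_s,\mu_t).
\]
Here $S$ and $\tilde z$ are $\bar\cF_s$-measurable, and $\|\varrho\|_k\lesssim h+\|\int_s^t|\zeta|\ud r\|_k$ for $k=2,4$. Apply $\cD$ and use \eqref{eq:commute}. On $(s,t]$ we obtain $\zeta+\Lambda^t=\tilde z+\cD\varrho$.

Put $z_r=\sigma(X_r)^\top\nabla U(r,X_r,\mu_r)$. By \eqref{eq:Ulip} and \eqref{eq:mutime}, $\|\tilde z-z_r\|_4\lesssim h^{1/2}$ for $r\in[s,t]$. Therefore
\begin{equation}\label{eq:local}
\|1_{(s,t]}(\zeta-z+\Lambda^t)\|_{\HH^k}\lesssim h+\Big\|\int_s^t|\zeta_r|\ud r\Big\|_k,\qquad k=2,4 .
\end{equation}

\noindent\textbf{Step 4. (Feedback and multiplier)}
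The projection $\Pi^{\GG}$ fixes $\zeta-z$ and annihilates $1_{(s,t]}\Lambda^t$. So \eqref{eq:local} with $k=2$ gives
\[
\E\int_s^t|\zeta-z|^2\ud r\lesssim h^2+h\,\E\int_s^t|\zeta|^2\ud r .
\]
Summing over a partition of $[0,T]$ with mesh $h$ and letting $h\to0$ shows that $\zeta=z$. This is the formula for $\alpha$. In particular $\zeta$ is bounded, and \eqref{eq:local} with $k=4$ becomes \eqref{eq:mult}.
\end{proof}

\subsection{A robust version of the classical equilibrium}

\begin{thm}\label{thm:robust}
There is a map $\mathcal S:\mathscr C^p\to(\mathcal P(\mathcal X),\cW_4)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is Lipschitz on bounded sets.
\item The restriction of $\mathcal S(\bet)$ to $[0,t]$ depends only on the restriction of $\bet$ to $[0,t]$.
\item The classical equilibrium satisfies $\mu=\mathcal S(\mathbf B)$ almost surely.
\end{enumerate}
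The support of the law of $\mu$ is the closure of $\{\mathcal S(\bet):\eta\text{ smooth}\}$.
\end{thm}

\begin{proof}
We solve a McKean--Vlasov equation with rough common noise; see \cite{FHL25} for the general theory. By (S2), minimizers $a,a'$ of $L(t,x,a)+a\cdot z$ at two points $(x,z),(x',z')$ satisfy
\[
\lambda|a-a'|^2\le\big(C|x-x'|+|z-z'|\big)|a-a'|.
\]
So $\hat a$ is Lipschitz in $(x,m)$, for $\cW_4$, uniformly in $t$.

Given a deterministic $\bet$ and a continuous flow $m=(m_t)$, let $X^{\bet,m}$ solve \eqref{eq:state} with drift $b+\sigma\hat a(t,\cdot,m_t)$. For $\bet,\bet'$ in a bounded set, Lemma \ref{lem:state} gives
\[
\Big\|1\wedge\sup_{r\le t}|X^{\bet,m}_r-X_r^{\bet',m'}|\Big\|_4\le C\Big(\rho_p(\bet,\bet')+\int_0^t\cW_4(m_r,m'_r)\ud r\Big),
\]
with $C$ depending on that set. By Picard iteration there is a unique $m$ with $m_t=\mathrm{Law}(X^{\bet,m}_t)$ for all $t$. Define $\mathcal S(\bet)=\mathrm{Law}(X^{\bet,m})$. Gr\"onwall's inequality gives (a), and uniqueness on $[0,t]$ gives (b).

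By Proposition \ref{prop:feedback}, under $\PP^\alpha(\cdot\,|\,\cG)(\omega^c)$ the process $X$ solves the equation for $X^{\bet,m}$, with $\bet=\mathbf B(\omega^c)$, $m_t=\mu_t(\omega^c)$ and Brownian motion $W^\alpha$. That equation has uniqueness in law, and the marginals of $X$ are $\mu_t(\omega^c)$. So $m$ is the fixed point, which proves (c). The last claim follows from (a) and (c), since the law of $\mathbf B$ has full support in $\mathscr C^p$ \cite[Chapter 13]{FV10}.
\end{proof}

The maps $\mathcal S$ and $\bet\mapsto\mu^{\bet}$ describe different populations. In $\mu^{\bet}$ the agents know that the noise will be $\bet$. In $\mathcal S(\bet)$ they expect a Brownian future at each time, while the realized noise is $\bet$.

\subsection{Foresight and Wong--Zakai approximation}

\begin{thm}\label{thm:WZ}
Let $0<h\le T$, and let $(\bet',\GG')$ be an environment on Wiener space. Suppose that $\cG'_t\subset\cG_{(t+h)\wedge T}$ for all $t$, and that $\GG$ does not anticipate $\GG'$. Then the distance from its equilibrium to the classical one, for the same initial value, satisfies
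\[
\mathcal E\lesssim\delta(X,X')+h^{1/2}.
\]
In particular:
\begin{enumerate}[label=(\alph*)]
\item If $\bet'=\mathbf B$ and $\cG'_t=\cG_{(t+h)\wedge T}$, then $\mathcal E\lesssim h^{1/2}$.
\item Let $h=T/n$, let $\eta'=B^h$ be the piecewise linear interpolation of $B$ on the grid $h\mathbb Z$, and let $\GG'$ be its natural filtration. Then $\mathcal E\le C_\varepsilon h^{1/2-\varepsilon}$ for every $\varepsilon>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:stab} with $\KK'=\GG\vee\GG'$ and with $\mathcal K_r=\cG_{((j+2)h)\wedge T}$ for $r\in[jh,(j+1)h)$. By \eqref{eq:noant}, $\Pi^{\KK'}\Lambda'=0$. By Minkowski's inequality and \eqref{eq:mult},
\[
\|\Pi^{\KK}\Lambda\|^2_{\HH^4}\le\sum_{j:\,jh<T}\big\|1_{[jh,(j+1)h)}\Lambda^{((j+2)h)\wedge T}\big\|_{\HH^4}^2\lesssim\frac Th\,h^2 .
\]
This proves the general estimate. In (a), $\GG\subset\GG'$ and $\delta=0$.

In (b), for $t\in(jh,(j+1)h]$ we have $\cG'_t=\sigma(B_{lh}:l\le j+1)$. Both $\cG_t$ and $\cG'_t$ are contained in $\cG_{(j+1)h}$, which is independent of the remaining grid increments. So the two conditions on $\GG'$ hold. The processes $X,X'$ do not depend on the choice of $p>2$. For $p$ large in terms of $\varepsilon$, we have $\|\rho_p(\mathbf B^h,\mathbf B)\|_4\le C_\varepsilon h^{1/2-\varepsilon}$ by \cite{FR14}. All exponential moments of $N(\mathbf B)$ and $N(\mathbf B^h)$ are bounded uniformly in $h$ \cite{CLL13,BFRS16}. Now \eqref{eq:delta} and H\"older's inequality bound $\delta$ as required.
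\end{proof}

\section{Outlook and conclusion}

For monotone costs, the pathwise and the classical game are two instances of one well-posed problem, whose input is a rough path together with a filtration. The rough path metric controls the dependence on the first, and the multiplier $\Lambda$ controls the dependence on the second.

Our proofs use that the controls are bounded and act in the range of $\sigma$. They do not cover controlled volatility or games without idiosyncratic noise, and we have not studied the $N$-player limit. For law-dependent rough coefficients, Proposition \ref{prop:law} shows that uniqueness needs a structural condition beyond monotonicity of the costs. Such a condition is known in the linear-quadratic case \cite{FGHT26}, and we do not know its nonlinear counterpart.

\end{document}
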